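\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}
\title{Dispersive Asymptotics for the Defocusing NLS Equation by a Wronskian Identity on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dieng, McLaughlin and Miller that solutions of the defocusing nonlinear Schr\"odinger equation with data in $H^{1,1}(\R)$ obey the Zakharov-Manakov formula with a uniform error $\mathcal{O}(t^{-3/4})$. The Riemann-Hilbert problem stays on the real axis, where after a scalar conjugation it is a contraction in $L^2$. A Wronskian with parabolic cylinder functions expresses the error through a single integral, and one linear estimate bounds that integral. The resulting inequality holds for every $t>0$. An example shows that the exponent $3/4$ is optimal.
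\end{abstract}

\maketitle

\section{Introduction}

Let $q(x,t)$ solve the Cauchy problem for the defocusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}
\ii q_t+q_{xx}-2|q|^2q=0,\qquad q(x,0)=q_0(x),
\label{eq:NLS}
\end{equation}
with $q_0$ in $H^{1,1}(\R):=\{f\in L^2(\R):xf,\,f'\in L^2(\R)\}$. Its behavior for large $t$ is governed by the Zakharov-Shabat reflection coefficient $r$ of $q_0$, evaluated near $z_0:=-x/(4t)$. One writes
\begin{equation}
q(x,t)=t^{-1/2}\alpha(z_0)\ee^{\ii x^2/(4t)-\ii\nu(z_0)\ln(8t)}+\mathcal{E}(x,t),
\label{eq:form}
\end{equation}
where
\begin{gather}
\nu(z):=-\frac{1}{2\pi}\ln(1-|r(z)|^2),\qquad |\alpha(z)|^2=\frac12\nu(z),
\label{eq:modulus}\\
\arg\alpha(z)=\frac1\pi\int_{-\infty}^z\ln(z-u)\,\dd\ln(1-|r(u)|^2)+\frac\pi4+\arg\Gamma(\ii\nu(z))-\arg r(z),
\label{eq:phase}
\end{gather}
and the problem is to estimate $\mathcal{E}$.

The modulus \eqref{eq:modulus} goes back to Segur and Ablowitz \cite{SA}, and the phase \eqref{eq:phase} to Zakharov and Manakov \cite{ZM}. Its \cite{Its} traced both to a model problem solved by parabolic cylinder functions. The nonlinear steepest descent method of Deift and Zhou \cite{DZ93} made the formula rigorous, with $\mathcal{E}=\mathcal{O}(t^{-1}\ln t)$ for sufficiently smooth and rapidly decaying data \cite{DIZ}. For data in $H^{1,1}(\R)$, Deift and Zhou \cite{DZ03} obtained $\mathcal{E}=\mathcal{O}(t^{-1/2-\kappa})$ for each $\kappa<\frac14$, using $L^p$ estimates for Cauchy operators. The endpoint $\kappa=\frac14$ was reached by Dieng and McLaughlin \cite{DM} with the $\dbar$ method of McLaughlin and Miller \cite{MM}. The expanded account by Dieng, McLaughlin and Miller \cite{DMM} contains the simplest earlier proof known to us. We prove their theorem in the following quantitative form, where $\|\cdot\|$ denotes the norm of $L^2(\R)$.

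\begin{thm}
\label{thm:main}
For $q_0\in H^{1,1}(\R)$, the unique weak solution of \eqref{eq:NLS} satisfies \eqref{eq:form}--\eqref{eq:phase} with $\sup_{x\in\R}|\mathcal{E}(x,t)|=\mathcal{O}(t^{-3/4})$ as $t\to+\infty$. More precisely, if $\sup|r|\le\rho<1$, then
\begin{equation}
\sup_{x\in\R}|\mathcal{E}(x,t)|\le C(\rho)\left(\|r'\|\,t^{-3/4}+\|r'\|^2\,t^{-1}\right)\qquad\text{for all }t>0.
\label{eq:main}
\end{equation}
\end{thm}

The proof differs from that of \cite{DMM} in the following ways.
\begin{itemize}
\item No lenses are opened. There are thus no non-analytic extensions, no H\"older estimates for Cauchy integrals, no $\dbar$ problem, and no singular double integrals.
\item The model problem is posed on the real line. Its two jump relations are two instances of one classical connection formula.
\item No error problem has to be solved, and so $t$ need not be large. The only facts needed about the exact solution are its integral equation and an $L^2$ bound that follows from it at once.
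\item In exchange, we use Plancherel's theorem, and we rely on the inequality $\sup|r|<1$. Unlike the $\dbar$ method, the argument as it stands does not cover the focusing equation.
\end{itemize}

We start, as \cite{DZ03} and \cite{DMM} do, from the inverse-scattering representation of $q$. Let $\cH^2$ be the space of functions analytic off $\R$ that lie in the Hardy space $H^2$ of each half-plane. We write $F_+$ and $F_-$ for the boundary values of $F$ from above and below.

\begin{rhp}
\label{rhp:M}
Put $\theta(z):=2z^2-4z_0z$ and $\varrho(z):=r(z)\ee^{2\ii t\theta(z)}$. Find a $2\times2$ matrix $\mathbf{M}(z)$ such that the entries of $\mathbf{M}-\mathbb{I}$ belong to $\cH^2$ and
\begin{equation}
\mathbf{M}_+=\mathbf{M}_-\begin{pmatrix}1-|r|^2&-\overline{\varrho}\\ \varrho&1\end{pmatrix}\quad\text{a.e.\ on }\R.
\label{eq:jumpM}
\end{equation}
\end{rhp}

The following facts are quoted from \cite{Zhou} and \cite[\S1, Proposition 2.31, \S3]{DZ03}.\footnote{Our normalization is that of \cite{DMM}. To obtain it, apply \cite{DZ03} to the solution $-q(-x,t)$. The reflection coefficient used there, evaluated at $2z$, is then $-\overline{r(z)}$.} The map $q_0\mapsto r$ is a bijection from $H^{1,1}(\R)$ onto $\{r\in H^{1,1}(\R):\sup|r|<1\}$. Problem \eqref{eq:NLS} has a unique global weak solution, meaning a continuous $H^{1,1}$-valued solution of Duhamel's equation. Riemann-Hilbert Problem~\ref{rhp:M} has a unique solution, and
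\begin{equation}
q(x,t)=2\ii\lim_{z\to\infty}zM_{12}(z).
\label{eq:q}
\end{equation}
Since $r\in L^1\cap L^2$, the jump $\mathbf{M}_+-\mathbf{M}_-$ is integrable, so the limit may be taken in either direction along any vertical line. Besides these facts we use basic Hardy space theory, the inequalities of Hardy and Hilbert, and two classical formulas for parabolic cylinder functions.

Several ingredients come from earlier work. The scalar function $\delta$ of Section~\ref{sec:conjugate} is the standard one \cite{DZ93,DZ03}, and the model of Section~\ref{sec:model} is that of Its. As in \cite{DMM}, we split the factor $(z-z_0)^{\ii\nu}$ off $\delta$ and freeze the remaining coefficients at $z_0$. That the unconjugated problem is an $L^2$ contraction is observed in \cite[(2.29)]{DZ03}, and estimates of the same kind as Lemma~\ref{lem:linear}, based on the Fourier transform and Hardy's inequality, appear in \cite[\S4]{DZ03}. Real-variable methods for oscillatory Riemann-Hilbert problems were developed by Varzugin \cite{Var} and Do \cite{Do}, for more general phases and through a longer chain of reductions. Our Wronskian identity is a finite-difference form of the classical expression for the variation of a potential in squared eigenfunctions; see Kaup \cite{Kaup}. What we add is the way these pieces fit together. The conjugated problem is itself a contraction, with a forcing term that is bounded as $t\to+\infty$, and the Wronskian turns this crude bound directly into the endpoint estimate.

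\section{A real-line treatment of the linear problem}
\label{sec:linear}

The solution of $\ii q_t+q_{xx}=0$ with data $q_0$ is
\begin{equation}
q(x,t)=\frac1\pi\int_\R\hat q_0(z)\ee^{-2\ii t\theta(z)}\,\dd z,\qquad \hat q_0(z):=\int_\R q_0(x)\ee^{2\ii zx}\,\dd x.
\label{eq:linear}
\end{equation}
The substitution
\begin{equation}
z=z_0+\frac{s}{\sqrt{8t}},\qquad 2t\theta(z)=\frac{s^2}{2}-\frac{x^2}{4t},
\label{eq:scale}
\end{equation}
normalizes the phase, and multiplies the $L^2$ norm of the derivative of the amplitude by $(8t)^{-1/4}$. So we want to control an oscillatory integral by the derivative of its amplitude. With the nonlinear problem in view, we allow the oscillatory factor to be
\[
E_\nu(s):=|s|^{-2\ii\nu}\ee^{\ii s^2/2},\qquad \nu\ge0,
\]
and we estimate a Cauchy integral at the same time.

For $h\in L^2(\R)$, the function $\cC h(\zeta):=\frac{1}{2\pi\ii}\int_\R\frac{h(s)}{s-\zeta}\,\dd s$ belongs to $\cH^2$, and every $F\in\cH^2$ equals $\cC(F_+-F_-)$. The boundary values are $\cC_\pm h=\frac12(\cS\pm1)h$, where $\cS$ multiplies the Fourier transform $\int h(s)\ee^{-\ii ks}\,\dd s$ by $\sgn k$. Put $\sigma(s):=\sgn s$. We write $F_\sigma$ for the function equal to $F_+$ on $s>0$ and to $F_-$ on $s<0$, and $F_{-\sigma}$ for the opposite choice. Then
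\[
\cC_{\pm\sigma}h:=(\cC h)_{\pm\sigma}=\tfrac12(\cS\pm\sigma)h.
\]
Both $\cS$ and multiplication by $\sigma$ are unitary, and $\int g\,\cS h=-\int h\,\cS g$. Hence
\begin{equation}
\|\cC_{\pm\sigma}h\|\le\|h\|,\qquad \int_\R g\,\cC_{-\sigma}h\,\dd s=-\int_\R h\,\cC_\sigma g\,\dd s\qquad (g,h\in L^2).
\label{eq:Csigma}
\end{equation}
In this section $C$ denotes absolute constants.

\begin{lemma}
\label{lem:linear}
If $\phi\in H^1(\R)\cap L^1(\R)$, then
\[
\left|\int_\R\phi E_\nu\,\dd s\right|+\left\|\cC_\sigma\big(\overline{\phi E_\nu}\big)\right\|\le C\ee^{\pi\nu/2}\big(|\phi(0)|+\|\phi'\|\big).
\]
\end{lemma}

\begin{proof}
By density we may assume that $\phi$ has compact support. For $k\ge0$ let
\[
J_\pm(k):=\int_0^\infty\phi(\pm s)E_\nu(s)\ee^{\ii ks}\,\dd s.
\]
Then $\int\phi E_\nu=J_+(0)+J_-(0)$. Also $\cC_\sigma h=\cC_+(1_{s>0}h)+\cC_-(1_{s<0}h)$, so Plancherel's theorem gives
\[
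\left\|\cC_\sigma\big(\overline{\phi E_\nu}\big)\right\|^2=\frac1{2\pi}\int_0^\infty\big(|J_+(k)|^2+|J_-(k)|^2\big)\,\dd k.
\]
For $s,k\ge0$, let $g(s,k)$ be the integral of $u^{-2\ii\nu}\ee^{\ii u^2/2+\ii ku}\,\dd u$ along the ray $u=s+\ee^{\ii\pi/4}v$, $v>0$. By Cauchy's theorem $\partial_sg=-E_\nu(s)\ee^{\ii ks}$, and
\[
|g(s,k)|\le\ee^{\pi\nu/2}\int_0^\infty\ee^{-(s+k)v/\sqrt2-v^2/2}\,\dd v\le\frac{3\ee^{\pi\nu/2}}{1+s+k}.
\]
One integration by parts therefore yields
\[
|J_\pm(k)|\le3\ee^{\pi\nu/2}\left(\frac{|\phi(0)|}{1+k}+\int_0^\infty\frac{|\phi'(\pm s)|}{1+s+k}\,\dd s\right).
\]
At $k=0$, apply the Cauchy-Schwarz inequality. For the $L^2$ norm in $k$, apply Hilbert's inequality \cite[Theorem 316]{HLP}: the kernel $(s+k)^{-1}$ defines an operator of norm $\pi$ on $L^2(0,\infty)$.
\end{proof}

We now subtract the value of the amplitude at the stationary point. To keep the integrals absolutely convergent we insert the cutoff $\chi_y(s):=(1+s^2/y^2)^{-1}$, $y>0$.

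\begin{cor}
\label{cor:frozen}
Let $R\in H^1(\R)$ and $\Delta_y:=\chi_y\,(R-R(0))E_\nu$. Then for all $y>0$,
\[
\|\Delta_y/s\|+\left|\int_\R\Delta_y\,\dd s\right|+\left\|\cC_\sigma\overline{\Delta_y}\right\|\le C\ee^{\pi\nu/2}\|R'\|.
\]
\end{cor}

\begin{proof}
Hardy's inequality \cite[Theorem 327]{HLP} states that $\|(R-R(0))/s\|\le2\|R'\|$, which bounds the first term. Since $|s\chi_y'|\le\frac12$, it also shows that $\phi:=\chi_y\,(R-R(0))$ satisfies $\|\phi'\|\le2\|R'\|$. As $\phi(0)=0$, Lemma~\ref{lem:linear} bounds the other two terms.
\end{proof}

Taking $\nu=0$ and $\overline{R(s)}=\hat q_0(z_0+s/\sqrt{8t})$, letting $y\to\infty$ and evaluating the Fresnel integral, we find that the linear solution \eqref{eq:linear} differs from $(4\pi t)^{-1/2}\hat q_0(z_0)\ee^{\ii x^2/(4t)-\ii\pi/4}$ by at most $C\|\hat q_0'\|t^{-3/4}$. The nonlinear equation will require no further oscillatory estimate.

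\section{Proof of Theorem~\ref{thm:main}}

In Section~\ref{sec:conjugate} we rewrite the first row of $\mathbf{M}$ in the variable $s$, and in Section~\ref{sec:contraction} we bound it in $L^2$. Section~\ref{sec:model} solves the same equations with the amplitude frozen at $s=0$. The two solutions are compared in Section~\ref{sec:wronskian}, and Section~\ref{sec:end} reads off the result. Throughout, $x\in\R$ and $t>0$ are fixed, $\nu:=\nu(z_0)$, and $A\lesssim B$ means $A\le C(\rho)B$. Note that $0\le\nu\lesssim1$.

\subsection{Conjugation of the first row}
\label{sec:conjugate}

Let $\ell:=\ln(1-|r|^2)$. Since $|\ell|\lesssim|r|^2$ and $|\ell'|\lesssim|r||r'|$, we have $\ell\in H^1$, $\|\ell'\|\lesssim\|r'\|$ and $(1+|u|)\ell'(u)\in L^1$. Define
\[
\delta:=\exp\cC\big(1_{(-\infty,z_0)}\ell\big).
\]
The exponent belongs to $\cH^2$. Its real part is $\pm\frac12$ times the Poisson integral of a bounded function. Hence $\delta^{\pm1}$ are bounded and $\delta^{\pm1}-1\in\cH^2$. The jump of $\delta$ is
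\begin{equation}
\delta_+=\delta_-\quad(z>z_0),\qquad \delta_+=(1-|r|^2)\delta_-\quad(z<z_0).
\label{eq:jumpdelta}
\end{equation}
Integration by parts gives $\ln\delta(z)=\ii\nu\ln(z-z_0)+\frac{\ii}{2\pi}\int_{-\infty}^{z_0}\ln(z-u)\ell'(u)\,\dd u$. Adding the two boundary values, we get, for real $z$,
\begin{equation}
\delta_+\delta_-=|z-z_0|^{2\ii\nu}\ee^{\ii\omega(z)},\qquad \omega(z):=\frac1\pi\int_{-\infty}^{z_0}\ln|z-u|\,\ell'(u)\,\dd u.
\label{eq:omega}
\end{equation}
The function $\omega$ is real and continuous. Its distributional derivative is the Hilbert transform $-\ii\cS(1_{(-\infty,z_0)}\ell')$, so $\|\omega'\|\lesssim\|r'\|$.

With $z$ and $s$ related by \eqref{eq:scale}, it follows that
\begin{equation}
p(s):=\frac{\varrho(z)}{\delta_+(z)\delta_-(z)}=R(s)E_\nu(s),\qquad
R(s):=r(z)\ee^{-\ii\omega(z)}\ee^{-\ii x^2/(4t)+\ii\nu\ln(8t)}.
\label{eq:p}
\end{equation}
Here $R\in H^1\cap L^1$, $|p|=|R|\le\rho$, and
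\begin{equation}
\varepsilon:=\|R'\|\lesssim t^{-1/4}\|r'\|.
\label{eq:eps}
\end{equation}

For nonreal $\zeta$ and $z=z_0+\zeta/\sqrt{8t}$, set
\[
n(\zeta):=M_{11}(z)/\delta(z),\qquad m(\zeta):=M_{12}(z)\delta(z).
\]
Then $n-1$ and $m$ belong to $\cH^2$, and \eqref{eq:q} becomes
\begin{equation}
q(x,t)=\frac{\beta}{\sqrt{2t}},\qquad \beta:=\lim_{\zeta\to\pm\ii\infty}\ii\zeta\,m(\zeta).
\label{eq:beta}
\end{equation}
The first row of \eqref{eq:jumpM} can be written in two ways:
\begin{align*}
M_{11+}&=M_{11-}+\varrho M_{12+}=(1-|r|^2)M_{11-}+\varrho M_{12-},\\
M_{12-}&=M_{12+}+\overline\varrho M_{11-}=(1-|r|^2)M_{12+}+\overline\varrho M_{11+}.
\end{align*}
Divide the first line by $\delta_+$ and multiply the second by $\delta_-$. Use the middle expressions for $z>z_0$ and the right-hand ones for $z<z_0$. By \eqref{eq:jumpdelta} and $|\delta_+\delta_-|=1$, both cases give
\begin{equation}
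n_+-n_-=pb,\qquad m_--m_+=\overline p\,a,\qquad\text{where}\quad a:=n_{-\sigma},\quad b:=m_\sigma.
\label{eq:jump}
\end{equation}

\subsection{A contraction estimate}
\label{sec:contraction}

By \eqref{eq:jump}, $n=1+\cC(pb)$ and $m=-\cC(\overline p\,a)$. Taking boundary values,
\begin{equation}
a-1=\cC_{-\sigma}(pb),\qquad b=-\cC_\sigma\overline p-\cC_\sigma\big(\overline p\,(a-1)\big).
\label{eq:integral}
\end{equation}
So \eqref{eq:Csigma} gives $\|a-1\|\le\rho\|b\|$ and $\|b\|\le\|\cC_\sigma\overline p\|+\rho\|a-1\|$. Applying Lemma~\ref{lem:linear} to $\phi=R$, we conclude that
\begin{equation}
\|a-1\|\le\|b\|\le\frac{\|\cC_\sigma\overline p\|}{1-\rho^2}\lesssim1+\varepsilon.
\label{eq:apriori}
\end{equation}
This is the purpose of the conjugation: although $\|p\|$ grows like $t^{1/4}$, the forcing term $\cC_\sigma\overline p$ stays bounded.

\subsection{The parabolic cylinder model}
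\label{sec:model}

The parabolic cylinder function $D_\mu(w)=U(-\frac12-\mu,w)$ is entire in $(\mu,w)$. We use two formulas for it \cite[Eqs.\ 12.5.1 and 12.2.18]{DLMF}:
\begin{gather}
D_{-\lambda}(w)=\frac{\ee^{-w^2/4}}{\Gamma(\lambda)}\int_0^\infty u^{\lambda-1}\ee^{-wu-u^2/2}\,\dd u\qquad(\re\lambda>0),
\label{eq:Dint}\\
\frac{\sqrt{2\pi}}{\Gamma(\lambda)}D_{\lambda-1}(w)=\ee^{\ii\pi(\lambda-1)/2}D_{-\lambda}(\ii w)+\ee^{-\ii\pi(\lambda-1)/2}D_{-\lambda}(-\ii w).
\label{eq:Dconn}
\end{gather}
In terms of $G_\lambda(w):=w^\lambda\ee^{w^2/4}D_{-\lambda}(w)$, with the principal branch, \eqref{eq:Dconn} reads
\begin{equation}
G_\lambda(\ii w)-G_\lambda(-\ii w)=\frac{\ii\sqrt{2\pi}}{\Gamma(\lambda)}\,w^{2\lambda-1}\ee^{-w^2/2}G_{1-\lambda}(w),\qquad\re w>0.
\label{eq:Gconn}
\end{equation}
We need the two values $\lambda=-\ii\nu$ and $\lambda=1+\ii\nu$, which are exchanged by $\lambda\mapsto1-\lambda$.

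\begin{lemma}
\label{lem:G}
For these two values of $\lambda$ and $w\ne0$,
\[
|G_\lambda(w)-1|\lesssim\frac1{1+|w|^2}\quad\text{if }\re w\ge0,\qquad
|G_\lambda(w)|\lesssim|w|^{\re\lambda}\quad\text{if }|\arg w|\le\tfrac34\pi.
\]
\end{lemma}

\begin{proof}
For $|w|\le1$ both bounds hold because $D$ is entire, so let $|w|\ge1$. Suppose first that $\re w>0$, and let $\lambda$ be any number with $\re\lambda>0$. Substitute $v=wu$ in \eqref{eq:Dint} and rotate the path to the ray $\arg v=\frac12\arg w$. This gives
\[
G_\lambda(w)-1=\frac1{\Gamma(\lambda)}\int_{\arg v=\frac12\arg w}v^{\lambda-1}\ee^{-v}\big(\ee^{-v^2/(2w^2)}-1\big)\,\dd v.
\]
On this ray $|\ee^{-v}|\le\ee^{-|v|/\sqrt2}$ and $\re(v^2/w^2)\ge0$, so the last factor has modulus at most $|v|^2/(2|w|^2)$. The formula therefore continues analytically to $\re\lambda>-2$ and yields the first bound, which extends to $\re w=0$ by continuity.

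The second bound follows from the first in the right half-plane. The remaining points have the form $\pm\ii w$ with $0\le\pm\arg w\le\frac14\pi$. For such $w$ we have $\re(\mp\ii w)\ge0$ and $|\ee^{-w^2/2}|\le1$, so \eqref{eq:Gconn} gives $|G_\lambda(\pm\ii w)|\lesssim1+|w|^{2\re\lambda-1}\lesssim|w|^{\re\lambda}$.
\end{proof}

Now freeze the amplitude in \eqref{eq:p}, and put
\begin{equation}
\tilde p:=R(0)E_\nu,\qquad \tilde\beta:=\frac{\ee^{-\ii\pi/4+\pi\nu/2}}{\sqrt{2\pi}}\,\Gamma(1+\ii\nu)\,\overline{R(0)}.
\label{eq:betatilde}
\end{equation}
For $\im\zeta>0$ define
\[
\tilde n(\zeta):=G_{-\ii\nu}(\ee^{-3\pi\ii/4}\zeta),\qquad \tilde m(\zeta):=\frac{\tilde\beta}{\ii\zeta}\,G_{1+\ii\nu}(\ee^{-\ii\pi/4}\zeta),
\]
and extend these functions to $\im\zeta<0$ so that $\tilde n$ is even and $\tilde m$ is odd. Let $\tilde a:=\tilde n_{-\sigma}$ and $\tilde b:=\tilde m_\sigma$.

\begin{lemma}
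\label{lem:model}
The functions $\tilde n$ and $\tilde m$ are bounded and analytic off $\R$, and they satisfy \eqref{eq:jump} with $\tilde p$ in place of $p$. As $\zeta\to\pm\ii\infty$, we have $\tilde n(\zeta)\to1$ and $\ii\zeta\,\tilde m(\zeta)\to\tilde\beta$. Finally,
\begin{equation}
|\tilde a(s)-1|\lesssim(1+s^2)^{-1},\qquad|s\,\tilde b(s)|\lesssim1.
\label{eq:modelbounds}
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ the four boundary values are
\begin{align*}
\tilde a=\tilde n_-&=G_{-\ii\nu}(\ee^{\ii\pi/4}s),& \tilde b=\tilde m_+&=\frac{\tilde\beta}{\ii s}G_{1+\ii\nu}(\ee^{-\ii\pi/4}s),\\
\tilde n_+&=G_{-\ii\nu}(\ee^{-3\pi\ii/4}s),& \tilde m_-&=\frac{\tilde\beta}{\ii s}G_{1+\ii\nu}(\ee^{3\pi\ii/4}s).
\end{align*}
Since $\tilde a$ is even, $\tilde b$ is odd and $|\tilde\beta|\lesssim1$, everything except \eqref{eq:jump} follows from Lemma~\ref{lem:G}. Because $\tilde p$ is even, it is enough to check \eqref{eq:jump} for $s>0$. We may assume $\nu>0$, since otherwise $\tilde p=0$, $\tilde n=1$ and $\tilde m=0$.

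Apply \eqref{eq:Gconn} with $(\lambda,w)=(1+\ii\nu,\ee^{\ii\pi/4}s)$, and then with $(\lambda,w)=(-\ii\nu,\ee^{-\ii\pi/4}s)$. With $\kappa:=\sqrt{2\pi}\,\ee^{\ii\pi/4-\pi\nu/2}$, the results are
\[
\tilde m_--\tilde m_+=\frac{\kappa\tilde\beta}{\Gamma(1+\ii\nu)}\,\overline{E_\nu}\,\tilde a,\qquad
\tilde n_+-\tilde n_-=\frac{\kappa}{\tilde\beta\,\Gamma(-\ii\nu)}\,E_\nu\,\tilde b.
\]
The first coefficient is $\overline{R(0)}$ by \eqref{eq:betatilde}. The second is $R(0)$, because
\begin{equation}
\Gamma(1+\ii\nu)\Gamma(-\ii\nu)=\frac{\ii\pi}{\sinh\pi\nu},\qquad |R(0)|^2=1-\ee^{-2\pi\nu}=2\ee^{-\pi\nu}\sinh\pi\nu.
\label{eq:gamma}
\end{equation}
This proves both jump relations.
\end{proof}

\subsection{The Wronskian identity and the error estimate}
\label{sec:wronskian}

\begin{prop}
\label{prop:compare}
We have $|\beta-\tilde\beta|\lesssim\varepsilon(1+\varepsilon)$.
\end{prop}

\begin{proof}
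Consider the Wronskian $W:=n\tilde m-m\tilde n$. Relations \eqref{eq:jump} say that
\[
(n_\sigma,m_\sigma)=(a+\sigma pb,\ b),\qquad(n_{-\sigma},m_{-\sigma})=(a,\ b+\sigma\overline p\,a),
\]
and the same holds with tildes. Therefore
\[
W_+-W_-=\sigma(W_\sigma-W_{-\sigma})=(p-\tilde p)\,b\tilde b+\overline{(p-\tilde p)}\,a\tilde a.
\]
In each half-plane, $W$ is the sum of the bounded analytic function $\tilde m$ and the $\cH^2$ function $(n-1)\tilde m-m\tilde n$. So Poisson's formula applies, and it reads $\pi y\,W(\pm\ii y)=\int_\R\chi_yW_\pm\,\dd s$. On the other hand, $yW(\pm\ii y)\to\pm(\beta-\tilde\beta)$ as $y\to+\infty$, by \eqref{eq:beta} and Lemma~\ref{lem:model}. Subtracting, we obtain the exact identity
\begin{equation}
\beta-\tilde\beta=\lim_{y\to+\infty}\frac1{2\pi}\int_\R\left(\Delta_y\,b\tilde b+\overline{\Delta_y}\,a\tilde a\right)\dd s,
\label{eq:identity}
\end{equation}
in which $\Delta_y=\chi_y\,(p-\tilde p)$ is the function of Corollary~\ref{cor:frozen}.

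Write $a\tilde a=1+(a-1)+(\tilde a-1)a$. The integral in \eqref{eq:identity} then splits into four terms. We bound them by Corollary~\ref{cor:frozen} and \eqref{eq:modelbounds}, using \eqref{eq:integral} and \eqref{eq:Csigma} to rewrite the second:
\begin{align*}
\left|\int\overline{\Delta_y}\right|&\lesssim\varepsilon,\\
\left|\int\overline{\Delta_y}\,(a-1)\right|&=\left|\int pb\;\cC_\sigma\overline{\Delta_y}\right|\lesssim\varepsilon\|b\|,\\
\left|\int\overline{\Delta_y}\,(\tilde a-1)a\right|&\le\|\Delta_y/s\|\,\|s(\tilde a-1)a\|\lesssim\varepsilon\,(1+\|a-1\|),\\
\left|\int\Delta_y\,b\tilde b\right|&\le\|\Delta_y/s\|\,\|s\tilde b\,b\|\lesssim\varepsilon\|b\|.
\end{align*}
These bounds do not depend on $y$, and \eqref{eq:apriori} finishes the proof.
\end{proof}

\subsection{Return to the Cauchy problem}
\label{sec:end}

By \eqref{eq:betatilde} and \eqref{eq:gamma}, $|\tilde\beta|^2=\nu$. If $\nu>0$, then \eqref{eq:p}, \eqref{eq:betatilde} and $\Gamma(1+\ii\nu)=\ii\nu\Gamma(\ii\nu)$ give
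\[
\arg\tilde\beta=\omega(z_0)+\frac\pi4+\arg\Gamma(\ii\nu)-\arg r(z_0)+\frac{x^2}{4t}-\nu\ln(8t).
\]
By \eqref{eq:omega}, $\omega(z_0)$ is the integral term of \eqref{eq:phase}. Hence $\tilde\beta/\sqrt{2t}$ is exactly the leading term in \eqref{eq:form}; when $\nu=0$ both vanish. Now \eqref{eq:beta}, Proposition~\ref{prop:compare} and \eqref{eq:eps} yield
\[
|\mathcal{E}(x,t)|=\frac{|\beta-\tilde\beta|}{\sqrt{2t}}\lesssim\|r'\|\,t^{-3/4}+\|r'\|^2\,t^{-1},
\]
with a constant that depends only on $\rho$. Theorem~\ref{thm:main} is proved. \qed

\subsection*{Remarks}

(1) As in \cite{DZ03,DMM}, the weight on $r$ can be dropped. Fix $x$ and $t>0$. Formula \eqref{eq:q} can be written as
\[
q=\frac1\pi\int_\R\overline\varrho\,\dd z+\frac1\pi\int_\R\overline\varrho\,(M_{11-}-1)\,\dd z.
\]
Both terms extend continuously to the set $\{r\in H^1(\R):\sup|r|<1\}$. For the first this follows from Lemma~\ref{lem:linear}. For the second it follows because $M_{11-}=1+\cC_-(\varrho M_{12+})$, $M_{12+}=-\cC_+(\overline\varrho M_{11-})$ is a contraction in $L^2$ that depends continuously on $r\in L^2\cap L^\infty$. The leading term in \eqref{eq:form} extends continuously as well, once the integral in \eqref{eq:phase} is integrated by parts:
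\[
\omega(z_0)=\frac1\pi\int_{-\infty}^{z_0}\frac{\ell(u)-\ell(z_0)1_{u>z_0-1}}{z_0-u}\,\dd u.
\]
By density, \eqref{eq:main} holds for every $r$ in that set.

\smallskip
(2) The authors of \cite{DMM} expected the rate $t^{-3/4}$ to be sharp. The following example confirms that the exponent cannot be increased. For $\frac12<\gamma<1$, let $r(z)=z^\gamma\ee^{-z^2}$ for $z>0$ and $r(z)=0$ for $z\le0$. Then $r\in H^{1,1}(\R)$ and $\sup|r|<1$, so $r$ is the reflection coefficient of some $q_0\in H^{1,1}(\R)$. At $x=0$ we have $\nu=0$, $\delta\equiv1$ and $R(0)=0$. Thus $\mathcal{E}(0,t)=q(0,t)$, and $\|\cC_\sigma\overline p\|\lesssim\varepsilon$ by Lemma~\ref{lem:linear}. From $m=-\cC(\overline p\,a)$, \eqref{eq:integral}, \eqref{eq:Csigma} and \eqref{eq:apriori},
\[
2\pi\beta=\int\overline p\,a=\int\overline p-\int pb\;\cC_\sigma\overline p=\int\overline p+\mathcal{O}(\varepsilon^2).
\]
Therefore
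\[
\mathcal{E}(0,t)=\frac1\pi\int_0^\infty z^\gamma\ee^{-(1+4\ii t)z^2}\,\dd z+\mathcal{O}(t^{-1})
=\frac{\Gamma(\frac{\gamma+1}2)}{2\pi}\,(1+4\ii t)^{-(\gamma+1)/2}+\mathcal{O}(t^{-1}),
\]
and the exponent $(\gamma+1)/2$ takes every value between $\frac34$ and $1$.

\end{document}
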